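\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{thm}[propo]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[propo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\overline{p}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Info}{\mathsf{I}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\Ber}{\mathsf{Ber}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

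\title{A One-Vertex Proof of the Mutual Information Formula\\
for the Two-Groups Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deshpande, Abbe and Montanari determined the limiting per-vertex mutual
information between the labels and the graph in the symmetric two-groups
stochastic block model with diverging degree. We give a short proof of their
theorem, under the same hypotheses, by examining a single vertex.

The key observation is that the edges at one vertex say less about the other
labels than revealing each of those labels with probability $|p-q|$, where
$p$ and $q$ are the two edge probabilities. This makes the edges nearly
independent, and the formula follows from the chain rule and the scalar
central limit theorem. The proof needs no Gaussian matrix model,
interpolation of Hamiltonians, message passing or concentration inequality.
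\end{abstract}

\section{Introduction and main result}

The stochastic block model describes a network whose vertices belong to
hidden communities. In the symmetric model with two groups, the vertices
$i\in[n]=\{1,\dots,n\}$ carry independent uniform labels $X_i\in\{+1,-1\}$.
Given $\bX=(X_i)_{i\in[n]}$, the edge indicators $(G_{ij})_{i<j}$ of the graph
$\bG$ are independent, and
\[
\prob(G_{ij}=1\mid \bX)=
\begin{cases} p_n & \text{if } X_i=X_j,\\ q_n & \text{if } X_i\ne X_j.\end{cases}
\]
The mutual information $I(\bX;\bG)$ measures how much the graph reveals about
the communities. It is governed by the signal-to-noise ratio
\[
\lambda_n=\frac{n(p_n-q_n)^2}{4\op_n(1-\op_n)}\,,
\qquad\text{where}\quad \op_n=\frac{p_n+q_n}{2}\,.
\]
Deshpande, Abbe and Montanari \cite{DAM15} found the limit of $I(\bX;\bG)/n$
when $\lambda_n$ converges and the degree diverges. This paper gives an
elementary proof of their result.

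\subsection{Main result: The single-letter formula}

Let $X_0$ be a uniform sign and $Z\sim\normal(0,1)$ be independent of it.
Write $\Info(\gamma)$ for the mutual information of the scalar channel
$Y_0=\sqrt{\gamma}X_0+Z$, and $\mmse(\gamma)$ for its minimum mean square
error. Let $h(x)$ be the entropy of a random sign with mean $x$. Since
$\E\{X_0\mid Y_0\}=\tanh(\sqrt\gamma\, Y_0)$, we have
\begin{equation}\label{eq:scalar}
\Info(\gamma)=\log 2-\E\, h\big(\tanh(\gamma+\sqrt\gamma Z)\big),\qquad
\mmse(\gamma)=1-\E\tanh^2(\gamma+\sqrt\gamma Z).
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{DAM15}}]\label{thm:main}
Fix $\lambda>0$. Let $\gamma_*$ be the largest non-negative solution of
$\gamma=\lambda(1-\mmse(\gamma))$, and set
\[
\Psi(\gamma,\lambda)=\frac{\lambda}{4}+\frac{\gamma^2}{4\lambda}
-\frac{\gamma}{2}+\Info(\gamma).
\]
If $\lambda_n\to\lambda$ and $n\op_n(1-\op_n)\to\infty$, then
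\[
\lim_{n\to\infty}\frac1n I(\bX;\bG)=\Psi(\gamma_*,\lambda).
\]
\end{thm}

\begin{remark}
One argument covers the whole range of the theorem. The difference $p_n-q_n$
may have either sign, $\op_n$ may approach $0$ or $1$, and
$n\op_n(1-\op_n)$ may diverge arbitrarily slowly. The cases $\lambda<1$,
$\lambda=1$ and $\lambda>1$ are not distinguished, and there are no separate
upper and lower bounds.
\end{remark}

\begin{remark}
The paper \cite{DAM15} also deduces estimation results from
Theorem~\ref{thm:main}, and remarks on an explicit error bound at bounded
degree. We do not reprove these additions.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:related} compares our proof with earlier ones and identifies
what it borrows. Section~\ref{sec:scalar} rewrites $\Psi(\gamma_*,\lambda)$ as
an integral. Section~\ref{sec:strategy} states three propositions about one
vertex and derives the theorem from them. They are proved in
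Sections~\ref{sec:stable}, \ref{sec:gauss} and~\ref{sec:fixed}.

\subsection{Notations and standard facts}

Logarithms are natural. We drop the index $n$ from $p_n,q_n,\op_n$, and put
$\Delta=(p-q)/2$ and $v=\op(1-\op)$. Then
$\prob(G_{ij}=1\mid\bX)=\op+\Delta X_iX_j$, and the hypotheses give
\[
\frac{\Delta^2}{v}=\frac{\lambda_n}{n}\,,\qquad
r\equiv|p-q|\le\sqrt{\frac{\lambda_n}{n}}\to0\,,\qquad
\delta\equiv\frac{|\Delta|}{v}=\sqrt{\frac{\lambda_n}{nv}}\to0\,.
\]
We take $n$ large enough that $\delta\le1/2$. Relative entropy is denoted by
$D(\cdot\|\cdot)$. Besides the chain rules for entropy and relative entropy,
we use the following standard facts.
\begin{itemize}
\item \emph{Pinsker's inequality:}
$\|P-Q\|_{\rm TV}\equiv\sup_E|P(E)-Q(E)|\le\sqrt{D(P\|Q)/2}$.
\item \emph{Central limit theorem:} let $S_n$ be a sum of independent
variables, each bounded in absolute value by $c_n\to0$. If $\E S_n\to a$ and
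${\rm Var}\,S_n\to b\in[0,\infty)$, then $S_n$ converges in law to
$\normal(a,b)$.
\item \emph{Scalar I-MMSE identity} \cite{GSV05}:
$\Info'(\gamma)=\mmse(\gamma)/2$.
\item \emph{Fourier transform of $\sech$:}
$\sech x=\frac12\int_{\mathbb R}e^{{\rm i}\omega x}\sech(\pi\omega/2)\,\de\omega$.
\end{itemize}

\section{Related work}\label{sec:related}

The proof in \cite{DAM15} has two stages. A Lindeberg argument for the free
energy replaces the graph by a rank-one matrix in Gaussian noise. That model
is then solved using the state evolution of approximate message passing and
an area theorem.

The Gaussian model has many other treatments, by interpolation
\cite{KM09,KXZ16,BM19}, spatial coupling \cite{BDM16}, the
Aizenman--Sims--Starr scheme \cite{LM19} and Hamilton--Jacobi equations
\cite{DM23}. The shortest that we know is due to El Alaoui and Krzakala
\cite{EK18}. It uses one interpolation for each bound, together with a
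decomposition by overlap and Gaussian concentration. To reach
Theorem~\ref{thm:main}, each of these must be combined with the reduction
from the graph. Barbier, Chan and Macris \cite{BCM19} work on the graph
directly, assuming $n\op(1-\op)^3\to\infty$. They use an adaptive
interpolation path, approximate integration by parts, and concentration of
the overlap. Several of these methods extend to priors with a discontinuous
phase transition. Ours, like that of \cite{DAM15}, relies on the uniqueness
of a fixed point.

The closest work in overall plan is that of Abbe, Cornacchia, Gu and
Polyanskiy \cite{ACGP21} on bounded degrees. Following the area theorem of
coding theory \cite{RU08}, they write $H(\bX\mid\bG)/n$ as an integral of
one-vertex entropies over the fraction of revealed labels. This is our
identity \eqref{eq:chain}. They evaluate the integrand by approximating the
graph locally by a tree. This requires uniqueness for a distributional fixed
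point equation, which Yu and Polyanskiy \cite{YP24} proved in full.

We borrow several other ideas. The perturbed scalar equation of
Section~\ref{sec:scalar}, and its uniqueness by convexity of $\mmse$, are in
\cite{DAM15}; we prove them again. The principle that revealing a random
number of labels decorrelates a posterior is due to Montanari \cite{Mon08},
who derived cavity equations on sparse graphs from it; see also
\cite{RT12,CKPZ18,LM19}. Proposition~\ref{prop:stable} is a variant of that
principle. It rests on the standard fact that a binary-input channel can be
simulated from an erasure channel. Reeves and Pfister \cite{RP16} obtained a
fixed point equation from a conditional central limit theorem in compressed
sensing. The use of symmetry between vertices in Section~\ref{sec:fixed} is
familiar from Talagrand's cavity method \cite{Tal11}.

What we have not found in earlier work is the combination of two steps:
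bounding the influence of a whole vertex by an erasure channel, and turning
that bound into independence of its edges by the chain rule. These steps do
not depend on the size of the degree. They replace the tree approximation,
the Gaussian reduction and the analysis of the matrix model.

\section{Evaluation of the asymptotic formula}\label{sec:scalar}

\begin{lemma}\label{lem:convex}
The function $\mmse$ is smooth, positive and convex on $[0,\infty)$.
\end{lemma}
\begin{proof}
Shift the Gaussian variable, symmetrize in $Z$, and insert the Fourier
representation of $\sech$:
\begin{align*}
\mmse(\gamma)&=\E\sech^2(\gamma+\sqrt\gamma Z)
=e^{-\gamma/2}\,\E\big\{e^{\sqrt\gamma Z}\sech^2(\sqrt\gamma Z)\big\}\\
&=e^{-\gamma/2}\,\E\sech(\sqrt\gamma Z)
=\frac12\int_{\mathbb R}e^{-\gamma(1+\omega^2)/2}\sech(\pi\omega/2)\,\de\omega .
\end{align*}
This is a positive mixture of exponentials in $\gamma$, and the mixing
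density has moments of all orders. (The first expression on the second line
is known; see \cite[Appendix D]{CSW13}.)
\end{proof}

For $t\in[0,1]$, which will be the fraction of revealed labels, define
\[
R_t(\gamma)=\gamma-\lambda+\lambda(1-t)\,\mmse(\gamma).
\]
Thus $\gamma_*$ is the largest zero of $R_0$.

\begin{lemma}\label{lem:scalar}
For $t\in(0,1]$, the function $R_t$ has a unique zero $\gamma_t$ in
$[0,\infty)$. It lies in $(0,\lambda]$ and satisfies
\begin{equation}\label{eq:slope}
(\gamma-\gamma_t)\,R_t(\gamma)\ge t\,(\gamma-\gamma_t)^2
\qquad\text{for all }\gamma\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:integral}
\int_0^1\Info(\gamma_t)\,\de t=\Psi(\gamma_*,\lambda).
\end{equation}
\end{lemma}
\begin{proof}
Since $R_t(0)=-\lambda t<0\le R_t(\lambda)$, there is a zero
$\gamma_t\in(0,\lambda]$. By convexity, the slope
$R_t(\gamma)/(\gamma-\gamma_t)$ is at least its value at $\gamma=0$, which is
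$\lambda t/\gamma_t\ge t$. This proves \eqref{eq:slope} and uniqueness. It
also gives $R_t'(\gamma_t)>0$, so $t\mapsto\gamma_t$ is smooth on $(0,1]$ by
the implicit function theorem.

Next, $R_t(\gamma_*)=-\lambda t\,\mmse(\gamma_*)<0$, so $\gamma_t\ge\gamma_*$
by \eqref{eq:slope}. Every limit point of $\gamma_t$ as $t\to0$ is a zero of
$R_0$. Hence $\gamma_t\to\gamma_*$.

Finally let $\Phi(\gamma,t)=(\lambda-\gamma)^2/(4\lambda)+(1-t)\Info(\gamma)$.
By the I-MMSE identity, $\partial_\gamma\Phi=R_t(\gamma)/(2\lambda)$, which
vanishes at $\gamma_t$. Therefore
$\frac{\de}{\de t}\Phi(\gamma_t,t)=-\Info(\gamma_t)$. Now \eqref{eq:integral}
follows from $\Phi(\gamma_1,1)=\Phi(\lambda,1)=0$ and
$\Phi(\gamma_*,0)=\Psi(\gamma_*,\lambda)$.
\end{proof}

\section{Proof strategy: Theorem \ref{thm:main}}\label{sec:strategy}

\subsection{Removing one vertex}

Draw $\eps$ uniformly from $(0,1)$. Given $\eps$, draw $B_1,\dots,B_n$ i.i.d.\
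from $\Ber(\eps)$. These variables are independent of $(\bX,\bG)$, and we say
that the label $X_i$ is \emph{revealed} if $B_i=1$. Expectations include the
average over $\eps$.

We separate the data that do not involve vertex $n$ from the edges at that
vertex:
\[
\bW=\big(\eps,\ (G_{ij})_{i<j<n},\ (B_iX_i)_{i<n}\big),\qquad
\bA=(A_i)_{i<n},\quad A_i=G_{in}.
\]
Note that $X_n$ is independent of $\bW$. Define
\[
m_i=\E\{X_i\mid\bW\},\qquad
\Gamma=\frac{\lambda}{n}\sum_{i<n}m_i^2\in[0,\lambda],\qquad
M=\E\{X_n\mid\bW,\bA\}.
\]

The first proposition says that vertex $n$ has little effect on the estimates
of the other labels.

\begin{propo}\label{prop:stable}
Let $\cH$ be a $\sigma$-field with
$\sigma(\bW)\subseteq\cH\subseteq\sigma(\bW,\bA,X_n,B_n)$. For every $i<n$,
\[
\E\big\{(\E\{X_i\mid\cH\}-m_i)^2\big\}\le r=|p-q| .
\]
\end{propo}

The second says that, given $\bW$, the edges $\bA$ act on $X_n$ as a scalar
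Gaussian channel with signal-to-noise ratio $\Gamma$.

\begin{propo}\label{prop:gauss}
Let $f:[-1,1]\to\mathbb R$ be even and continuous, and set
$F(\gamma)=\E f(\tanh(\gamma+\sqrt\gamma Z))$. If $V_n$ is a function of
$\bW$, bounded uniformly in $n$, then
\[
\E\{V_nf(M)\}-\E\{V_nF(\Gamma)\}\to0 .
\]
\end{propo}

The third identifies $\Gamma$ with the zero $\gamma_\eps$ of $R_\eps$.

\begin{propo}\label{prop:fixed}
$\Gamma-\gamma_\eps\to0$ in probability.
\end{propo}

\subsection{Proof of Theorem \ref{thm:main}}

Order the vertices by i.i.d.\ uniform times $\bT=(T_i)_{i\in[n]}$ in $(0,1)$,
independent of $(\bX,\bG)$. The chain rule in this order gives
\begin{equation}\label{eq:chain}
H(\bX\mid\bG)=\sum_{i=1}^nH\big(X_i\mid\bG,\bT,(X_j)_{j:\,T_j<T_i}\big)
=n\,H(X_n\mid\bW,\bA)=n\,\E\,h(M).
\end{equation}
Indeed, the $n$ summands are equal by symmetry, and in the last one the pair
$(T_n,(\mathbf 1\{T_j<T_n\})_{j<n})$ has the law of $(\eps,(B_j)_{j<n})$.

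Apply Proposition~\ref{prop:gauss} with $V_n=1$ and $f=\log2-h$, so that
$F=\Info$ by \eqref{eq:scalar}. Then apply Proposition~\ref{prop:fixed},
noting that $\Info$ is uniformly continuous on $[0,\lambda]$. We obtain
\[
\frac1nI(\bX;\bG)=\log2-\E\,h(M)=\E\,\Info(\Gamma)+o(1)
=\int_0^1\Info(\gamma_t)\,\de t+o(1).
\]
By \eqref{eq:integral}, the integral equals $\Psi(\gamma_*,\lambda)$. \qed

\section{Proof of Proposition \ref{prop:stable}}\label{sec:stable}

Suppose that we observe the graph on $[n-1]$, and that each of its labels is
revealed independently with probability $t$. Let $u(t)\in[0,1]$ be the second
moment of the posterior mean of $X_i$, and set $u(t)=1$ for $t>1$. Additional
observations can only increase this second moment, so $u$ is non-decreasing.
By definition, $\E\,m_i^2=\int_0^1u(t)\,\de t$.

Generate the edges at vertex $n$ from fresh i.i.d.\ uniform variables
$\bU=(U_j)_{j<n}$ in $(0,1)$:
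\[
A_j=\mathbf 1\{U_j\le\op+\Delta X_jX_n\}.
\]
The set $S=\{j<n:|U_j-\op|\le|\Delta|\}$ contains each $j$ independently with
probability $r$. For $j\notin S$, the value of $A_j$ is determined by $U_j$
alone. Consequently
\[
\cH\subseteq\cH^+\equiv\sigma\big(\bW,\bU,X_n,B_n,(X_j)_{j\in S}\big).
\]
Given $\eps$, the triple $(\bU,X_n,B_n)$ is independent of
$(\bW,X_1,\dots,X_{n-1})$. Hence $\E\{X_i\mid\cH^+\}$ is the posterior mean of
$X_i$ given the graph on $[n-1]$ and the labels in $S\cup\{j<n:B_j=1\}$. Given
$\eps$, this set contains each vertex independently with probability
$\eps+r-\eps r\le\eps+r$. By orthogonality of conditional expectations,
\begin{align*}
\E\big\{(\E\{X_i\mid\cH\}-m_i)^2\big\}
&\le\E\big\{\E\{X_i\mid\cH^+\}^2\big\}-\E\,m_i^2\\
&\le\int_0^1\big(u(t+r)-u(t)\big)\,\de t
=\int_1^{1+r}u(t)\,\de t-\int_0^ru(t)\,\de t\le r .
\end{align*}
This proves the proposition. \qed

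\section{Proof of Proposition \ref{prop:gauss}}\label{sec:gauss}

Let $\prob$ denote the law of $(\bW,X_n,\bA)$. Define a second law $\tP$, with
expectation $\tE$, as follows. The pair $(\bW,X_n)$ keeps its distribution
and, given this pair, the $A_i$ are independent with
$A_i\sim\Ber(\op+\Delta X_nm_i)$.

\begin{lemma}\label{lem:tv}
$\|\prob-\tP\|_{\rm TV}\to0$.
\end{lemma}
\begin{proof}
Let $\cH_i=\sigma(\bW,X_n,A_1,\dots,A_{i-1})$. Given $\cH_i$, the variable
$A_i$ is Bernoulli under both laws, with respective means
\[
a_i=\op+\Delta X_n\E\{X_i\mid\cH_i\},\qquad b_i=\op+\Delta X_nm_i .
\]
Since $|\Delta|\le v/2$, we have $b_i(1-b_i)\ge v/4$. The inequality
$\log x\le x-1$ gives $D(\Ber(a)\|\Ber(b))\le(a-b)^2/(b(1-b))$. By the chain
rule and Proposition~\ref{prop:stable},
\[
D(\prob\|\tP)=\sum_{i<n}\E\,D\big(\Ber(a_i)\|\Ber(b_i)\big)
\le\frac{4\Delta^2}{v}\sum_{i<n}\E\big\{(\E\{X_i\mid\cH_i\}-m_i)^2\big\}
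\le4\lambda_nr\to0 .
\]
Pinsker's inequality completes the proof.
\end{proof}

Set $\xi_i=\Delta(A_i-\op)/v$, so that $|\xi_i|\le\delta$. Under $\tP$, given
$(\bW,X_n)$, the law of $A_i$ has density $1+X_nm_i\xi_i$ with respect to
$\Ber(\op)$. Bayes' rule therefore gives
\[
\tE\{X_n\mid\bW,\bA\}=\tanh L,\qquad
L\equiv\sum_{i<n}\artanh(m_i\xi_i).
\]

\begin{lemma}\label{lem:clt}
$\tE\{f(\tanh L)\mid\bW,X_n\}-F(\Gamma)\to0$, uniformly in $(\bW,X_n)$.
\end{lemma}
\begin{proof}
Fix $(\bW,X_n)$ and put $\zeta_i=X_nm_i\xi_i$. Under $\Ber(\op)$, the variable
$\zeta_i$ has mean $0$ and variance $\sigma_i^2=\lambda_nm_i^2/n\le\delta^2$.
Passing to $\tP$ multiplies its law by $1+\zeta_i$. For $|z|\le\delta$,
\[
(1+z)\artanh z=z+z^2(1+O(\delta)),\qquad
(1+z)\artanh^2z=z^2(1+O(\delta)),
\]
with absolute implied constants. So under $\tP$, the mean and the variance of
$\artanh\zeta_i$ are both $\sigma_i^2(1+O(\delta))$. It follows that
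$X_nL=\sum_{i<n}\artanh\zeta_i$ is a sum of independent terms bounded by
$2\delta$, whose mean and variance are both $\Gamma+o(1)$, uniformly.

Take any sequence of values of $(\bW,X_n)$. Every subsequence has a further
subsequence along which $\Gamma$ converges to some $\gamma\in[0,\lambda]$.
Along it, $X_nL$ converges in law to $\normal(\gamma,\gamma)$ by the central
limit theorem. Since $f(\tanh L)=f(\tanh(X_nL))$ and $F$ is continuous, both
terms in the statement converge to $F(\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Let $s$ be the sign of $M-\tanh L$. It is a function of $(\bW,\bA)$, so
$\tE\{s(X_n-\tanh L)\}=0$. Hence
\[
\E|M-\tanh L|=\E\{s(X_n-\tanh L)\}\le4\|\prob-\tP\|_{\rm TV}\to0 .
\]
Using in turn the uniform continuity of $f$, Lemma~\ref{lem:tv} and
Lemma~\ref{lem:clt}, we get
\[
\E\{V_nf(M)\}=\E\{V_nf(\tanh L)\}+o(1)
=\tE\{V_nf(\tanh L)\}+o(1)=\E\{V_nF(\Gamma)\}+o(1).
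\]
The last step also uses that $\bW$ has the same law under $\prob$ and $\tP$.
\end{proof}

\section{Proof of Proposition \ref{prop:fixed}}\label{sec:fixed}

We put vertex $n$ back on an equal footing with the others. For $i\in[n]$, let
\[
\widehat m_i=\E\big\{X_i\mid\eps,\bG,(B_jX_j)_{j\in[n]}\big\},\qquad
\widehat\Gamma=\frac\lambda n\sum_{i=1}^n\widehat m_i^2 .
\]
Proposition~\ref{prop:stable}, with $\cH=\sigma(\bW,\bA,B_nX_n)$, gives
$\E|\widehat\Gamma-\Gamma|\le2\lambda\sqrt r+\lambda/n\to0$.

By symmetry, the quantity
$\E\{(\widehat\Gamma-\gamma_\eps)(\widehat\Gamma-\lambda\widehat m_i^2)\}$ does
not depend on $i$. Its average over $i$ is zero, so it vanishes for $i=n$. All
the variables involved are bounded, and replacing $\widehat\Gamma$ by $\Gamma$
yields
\[
\E\big\{(\Gamma-\gamma_\eps)(\Gamma-\lambda\widehat m_n^2)\big\}\to0 .
\]
Now $\widehat m_n=X_n$ if $B_n=1$, and $\widehat m_n=M$ if $B_n=0$. Since
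$\prob(B_n=1\mid\bW,\bA)=\eps$, the last display reads
\[
\E\big\{(\Gamma-\gamma_\eps)
\big(\Gamma-\lambda+\lambda(1-\eps)(1-M^2)\big)\big\}\to0 .
\]
Apply Proposition~\ref{prop:gauss} with $f(x)=1-x^2$ and
$V_n=\lambda(1-\eps)(\Gamma-\gamma_\eps)$. It allows us to replace $1-M^2$ by
$\mmse(\Gamma)$, which turns the second factor into $R_\eps(\Gamma)$. By
\eqref{eq:slope},
\[
\E\big\{\eps\,(\Gamma-\gamma_\eps)^2\big\}
\le\E\big\{(\Gamma-\gamma_\eps)\,R_\eps(\Gamma)\big\}\to0 .
\]
Since $\eps$ is uniform on $(0,1)$ for every $n$, it follows that
$\Gamma-\gamma_\eps\to0$ in probability. \qed

\end{document}
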